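\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf Refraction strategies for a general L\'evy process:\\ a short proof of optimality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Noba, P\'erez and Yamazaki proved that a refraction strategy is optimal when a L\'evy process with two-sided jumps is controlled at a bounded rate under a convex running cost. We give a short proof, based on the tangent-line inequality for the cost and one comparison of paths. It yields the optimality and the formula for the derivative of the value function together, and uses neither the generator nor a verification lemma. As a result, their regularity assumption on the candidate value function is not needed. An independent appendix shows that their assumption on the existence of the refracted process always holds.

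\smallskip
\noindent\textbf{MSC codes}: 60G51, 93E20, 90B05
\end{abstract}

\section{Introduction}

Control problems with a bound on the rate of intervention have a long history; see \cite{BSW} for an early Brownian example. When the cost of intervening is linear, one expects the controller to act at full rate above some level and to do nothing below it. Such a rule is called a \emph{refraction strategy}, and the state it produces is a \emph{refracted process}.

For L\'evy processes with jumps of one sign, Kyprianou and Loeffen \cite{KL} constructed the refracted process and computed its resolvent in terms of scale functions. Optimality results followed for dividend payments \cite{KLP} and for convex running costs \cite{HPY}. When jumps of both signs are present, the usual substitute for explicit formulas is to differentiate the candidate value function by perturbing paths, and then to check a Hamilton--Jacobi--Bellman (HJB) inequality. This was done in \cite{NY23} for singular control, in \cite{NY25} for control at Poisson times, and in \cite{Noba} for dividends paid at a bounded rate. The recent work \cite{MMO} on singular control also goes through an HJB inequality, which it solves by optimal stopping.

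This paper concerns the theorem of Noba, P\'erez and Yamazaki \cite[Theorem 4.7]{NPY}: for a general L\'evy process and a convex running cost $f$, refraction at an explicit level $b^*$ is optimal. Their proof, the only one we know of in this generality, has two stages. The first identifies the derivative of the cost $v_{b^*}$ of this strategy as the expected discounted integral $R$ of $f'$ along the refracted process \cite[Theorem 4.3]{NPY}. It follows two nearby paths through a sequence of stopping times and takes two successive limits. The second stage is an HJB verification. For processes of unbounded variation this requires $v_{b^*}\in C^2$, which is assumed \cite[Assumption 4.1]{NPY} and is checked, by scale functions, when the jumps of one sign have finite intensity.

We replace both stages by a direct proof of the inequality
\begin{equation}\label{eq:intro}
v_\pi(y)\ \geq\ v_{b^*}(x)+(y-x)R(x),
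\end{equation}
where $v_\pi(y)$ is the cost of an arbitrary strategy $\pi$ from an arbitrary initial state $y$. Taking $y=x$ gives optimality. Taking $\pi$ to be the refraction strategy gives the derivative formula. To prove \eqref{eq:intro}, we bound $f$ from below by its tangent along the refracted path. It then remains to find the sign of one term for each fixed time $s$, and this is done by comparing the path with a copy restarted from $b^*$ at time $s$. The argument uses no stopping times, no stochastic calculus and no smoothness of $v_{b^*}$.

The ingredients have precedents. The threshold $b^*$ and the function $R$ are taken from \cite{HPY,NPY}. Linearizing a convex cost along a candidate is the standard sufficiency argument for the stochastic maximum principle \cite{Bismut,CK,FOS}. Closest to our proof is the first-order approach to singular control of Bank and Riedel \cite{BR} and Riedel and Su \cite{RS}, used for L\'evy models also in \cite{FS}. There, too, the marginal effect of an intervention is compared with its value for a plan restarted from the boundary. Comparison of paths was applied to bang-bang control in \cite{IW}, and our comparison lemma is the monotonicity argument that gives uniqueness in \cite{KL}; see also \cite[Lemma 5.1(a)]{NPY}. Our contribution is the observation that these ideas suffice for the present problem. No result of the papers just mentioned is used in the proofs.

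Sections \ref{sec:problem} and \ref{sec:refracted} describe the problem and the refracted process. Section \ref{sec:main} states \eqref{eq:intro} and derives the two theorems of \cite{NPY} from it, and Section \ref{sec:proof} proves it. Appendix \ref{sec:appendix}, which is not needed for those theorems, constructs the refracted process for every L\'evy process.

\section{The problem}\label{sec:problem}

Let $X=(X_t)_{t\ge0}$ be a real L\'evy process with c\`adl\`ag paths and $X_0=0$. We write $\sigma\ge 0$ for its Gaussian coefficient, $\Pi$ for its L\'evy measure and $(\cF_t)_{t\ge0}$ for its natural filtration. The uncontrolled state started from $x$ is $x+X$, so that all initial states are handled under one probability measure.

Fix a maximal rate $\alpha>0$, a discount rate $q>0$ and a unit cost $\beta\in\R$. The set $\cA$ of \emph{strategies} consists of all progressively measurable processes $\pi=(l^\pi_t)_{t\ge0}$ with values in $[0,\alpha]$. For $\pi\in\cA$ and $x\in\R$, the controlled state and its cost are
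\[
U^{x,\pi}_t:=x+X_t-\int_0^t l^\pi_s\diff s,
\qquad
v_\pi(x):=\E\left[\int_0^\infty e^{-qt}\bigl(f(U^{x,\pi}_t)+\beta l^\pi_t\bigr)\diff t\right].
\]
The value function is $v(x):=\inf_{\pi\in\cA}v_\pi(x)$. The next two assumptions are those of \cite[Section 2]{NPY}, and are in force throughout.

\begin{assumption}\label{ass:X}
For some $\bar\theta>0$, the integral $\int_{\{|z|\ge1\}}e^{\bar\theta|z|}\,\Pi(\mathrm{d}z)$ is finite.
\end{assumption}

\begin{assumption}\label{ass:f}
The function $f:\R\to\R$ is convex and of class $C^1$, and $|f(z)|\le k(1+|z|^N)$ for some $k>0$ and $N\in\mathbb{N}$.
\end{assumption}

Since $|U^{x,\pi}_t|\le |x|+\alpha t+|X_t|$, the following bound shows that all costs are finite. It also justifies each use of Fubini's theorem and of dominated convergence in Sections \ref{sec:main} and \ref{sec:proof}.

\begin{lemma}\label{lem:int}
Let $r>0$ and $M_t:=\sup\{|f(z)|+|f'(z)|: |z|\le r+\alpha t+|X_t|\}$. Then
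\[
\E\left[\int_0^\infty e^{-qt}(1+t)M_t\diff t\right]<\infty .
\]
\end{lemma}

\begin{proof}
By Assumption \ref{ass:X} and \cite[Theorem 25.17]{Sato}, we have $\E[e^{\theta X_t}]=\E[e^{\theta X_1}]^t<\infty$ for $|\theta|\le\bar\theta$. Choose $\theta>0$ so small that $\E[e^{\pm\theta X_1}]<e^q$. Convexity gives $f(z)-f(z-1)\le f'(z)\le f(z+1)-f(z)$, so $f'$ also grows at most like $|z|^N$. Hence $M_t\le C(1+t^N+e^{\theta X_t}+e^{-\theta X_t})$ for a constant $C$, and the claim follows.
\end{proof}

\section{Refracted L\'evy processes}\label{sec:refracted}

Recall that $X$ has bounded variation exactly when $\sigma=0$ and $\int(1\wedge|z|)\,\Pi(\mathrm{d}z)<\infty$. In that case $X_t=\delta t+\sum_{s\le t}\Delta X_s$ for a constant $\delta$, called the drift. As in \cite{Noba,NPY}, the rate of control associated with a threshold $b\in\R$ is
\[
h^b(z):=\alpha1_{(b,\infty)}(z)+c\,1_{\{b\}}(z),
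\]
where $c:=\delta$ if $X$ has bounded variation and $\delta\in[0,\alpha]$, and $c:=0$ otherwise. We also set $h^{+\infty}:\equiv0$ and $h^{-\infty}:\equiv\alpha$. Each $h^b$ is non-decreasing with values in $[0,\alpha]$. The process refracted at $b$ and started from $x$ is the solution of
\begin{equation}\label{eq:sde}
U^{x,b}_t=x+X_t-\int_0^t h^b(U^{x,b}_s)\diff s,\qquad t\ge0 .
\end{equation}

\begin{assumption}\label{ass:sde}
For all $x,b\in\R$, equation \eqref{eq:sde} has a unique strong solution.
\end{assumption}

Thus $U^{x,b}$ is adapted, and in particular it is a measurable functional of the path of $X$. The \emph{refraction strategy} at $b$, for the initial state $x$, is $(h^b(U^{x,b}_t))_{t\ge0}$. It belongs to $\cA$, and we denote its cost by $v_b(x)$.

Assumption \ref{ass:sde} is one of the hypotheses of \cite{NPY}. A reader who wants only the theorems stated there may therefore skip the next lemma, which is proved in Appendix \ref{sec:appendix}.

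\begin{lemma}\label{lem:exist}
Assumption \ref{ass:sde} holds for every L\'evy process.
\end{lemma}

We need one deterministic property of \eqref{eq:sde}.

\begin{lemma}\label{lem:comp}
Let $h:\R\to\R$ be bounded and non-decreasing, and let $x\le y$. Suppose that c\`adl\`ag functions $w,u,\tilde u$ satisfy
\[
u_t=x+w_t-\int_0^t h(u_s)\diff s,\qquad \tilde u_t=y+w_t-\int_0^t h(\tilde u_s)\diff s,\qquad t\ge0 .
\]
Then $0\le\tilde u_t-u_t\le y-x$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The function $D:=\tilde u-u$ is Lipschitz, $D_0=y-x$, and $(D^2)'=-2(\tilde u-u)(h(\tilde u)-h(u))\le0$ almost everywhere. So $|D|$ is non-increasing. In particular, $D$ stays at zero once it gets there, and cannot become negative.
\end{proof}

\section{The main result}\label{sec:main}

From here until the end of Section \ref{sec:proof}, Assumptions \ref{ass:X}, \ref{ass:f} and \ref{ass:sde} are the only hypotheses.

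\subsection{Candidate threshold}

By uniqueness, $U^{b,b}=b+U^{0,0}$ for $b\in\R$. Following \cite{NPY}, put
\[
\rho(b):=\E\left[\int_0^\infty e^{-qt}f'(U^{b,b}_t)\diff t\right]
=\E\left[\int_0^\infty e^{-qt}f'(b+U^{0,0}_t)\diff t\right]
\]
and
\[
b^*:=\inf\{b\in\R:\rho(b)\ge\beta\}\in[-\infty,+\infty],
\]
with $\inf\emptyset=+\infty$.

\begin{lemma}\label{lem:b}
If $b^*\in\R$, then $\rho(b^*)=\beta$. If $b^*=+\infty$, then $f'\le q\beta$ on $\R$. If $b^*=-\infty$, then $f'\ge q\beta$ on $\R$.
\end{lemma}

\begin{proof}
Like $f'$, the function $\rho$ is non-decreasing and, by dominated convergence, continuous. This gives the first claim. If $b^*=+\infty$ then $\rho<\beta$ on $\R$, and if $b^*=-\infty$ then $\rho\ge\beta$ on $\R$. The other two claims follow because, by monotone convergence, $q\rho(b)$ tends to $\sup f'$ as $b\to+\infty$ and to $\inf f'$ as $b\to-\infty$.
\end{proof}

\subsection{The key inequality and the smoothness of $v_{b^*}$}

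Define
\[
R(x):=\E\left[\int_0^\infty e^{-qt}f'(U^{x,b^*}_t)\diff t\right],\qquad x\in\R .
\]
The following theorem is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:key}
For all $x,y\in\R$ and all $\pi\in\cA$,
\begin{equation}\label{eq:key}
v_\pi(y)\ \ge\ v_{b^*}(x)+(y-x)R(x).
\end{equation}
\end{theorem}

Its first consequence is \cite[Theorem 4.3]{NPY}. We shall not need this for optimality.

\begin{corollary}\label{cor:der}
The function $v_{b^*}$ is convex and of class $C^1$, and $v_{b^*}'=R$.
\end{corollary}

\begin{proof}
In \eqref{eq:key}, let $\pi$ be the refraction strategy at $b^*$ for the initial state $y$. Doing the same with $x$ and $y$ exchanged, we obtain
\[
R(x)\le\frac{v_{b^*}(y)-v_{b^*}(x)}{y-x}\le R(y),\qquad x<y .
\]
Lemma \ref{lem:comp} gives $|U^{y,b^*}_t-U^{x,b^*}_t|\le|y-x|$, so $R$ is continuous by dominated convergence. Hence $v_{b^*}$ has the continuous non-decreasing derivative $R$.
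\end{proof}

\subsection{Optimality}

The second consequence is \cite[Theorem 4.7]{NPY}, without the hypothesis that $v_{b^*}'$ has a continuous density.

\begin{theorem}\label{thm:main}
The refraction strategy at $b^*$ is optimal: $v(x)=v_{b^*}(x)$ for every $x\in\R$.
\end{theorem}

\begin{proof}
Taking $y=x$ in \eqref{eq:key} gives $v_\pi(x)\ge v_{b^*}(x)$ for all $\pi\in\cA$. The refraction strategy itself belongs to $\cA$.
\end{proof}

By Lemma \ref{lem:exist}, both results hold under Assumptions \ref{ass:X} and \ref{ass:f} alone.

\section{Proof of Theorem \ref{thm:key}}\label{sec:proof}

Fix $x$, $y$ and $\pi$. Write $h:=h^{b^*}$ and $U:=U^{x,b^*}$, and for $s\ge0$ set
\[
\xi_s:=h(U_s)-l^\pi_s,\qquad Y_s:=\int_0^\infty e^{-qt}f'(U_{s+t})\diff t .
\]
The variable $\xi_s$ is $\cF_s$-measurable with $|\xi_s|\le\alpha$, and $Y_s$ is integrable by Lemma \ref{lem:int}. We have
\[
U^{y,\pi}_t-U_t=y-x+\int_0^t\xi_s\diff s .
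\]
The inequality $f(z)-f(u)\ge f'(u)(z-u)$, followed by Fubini's theorem, gives
\begin{align*}
v_\pi(y)-v_{b^*}(x)
&\ge\E\left[\int_0^\infty e^{-qt}\left\{f'(U_t)\Bigl(y-x+\int_0^t\xi_s\diff s\Bigr)-\beta\xi_t\right\}\diff t\right]\\
&=(y-x)R(x)+\int_0^\infty e^{-qs}\,\E\bigl[\xi_s(Y_s-\beta)\bigr]\diff s .
\end{align*}
It is therefore enough to show that, for each fixed $s\ge0$,
\begin{equation}\label{eq:sign}
\E\bigl[\xi_s(Y_s-\beta)\bigr]\ge0 .
\end{equation}

\subsection{The case $b^*\in\R$}

The process $W_t:=X_{s+t}-X_s$ has the law of $X$ and is independent of $\cF_s$. Let $V$ be the strong solution of
\[
V_t=b^*+W_t-\int_0^t h(V_r)\diff r,
\qquad\text{and put}\qquad
Z:=\int_0^\infty e^{-qt}f'(V_t)\diff t .
\]
Then $V$ is a functional of $W$ and has the law of $U^{b^*,b^*}$. So $Z$ is independent of $\cF_s$, and $\E[Z]=\rho(b^*)=\beta$ by Lemma \ref{lem:b}.

The path $(U_{s+t})_{t\ge0}$ solves the same equation as $V$, with initial value $U_s$ in place of $b^*$. We apply Lemma \ref{lem:comp} path by path and use that $f'$ is non-decreasing.
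\begin{itemize}
\item If $\xi_s>0$, then $h(U_s)>0$, so $U_s\ge b^*$. Hence $U_{s+t}\ge V_t$ for all $t$, and $Y_s\ge Z$.
\item If $\xi_s<0$, then $h(U_s)<\alpha$, so $U_s\le b^*$. Hence $U_{s+t}\le V_t$ for all $t$, and $Y_s\le Z$.
\end{itemize}
Thus $\xi_sY_s\ge\xi_sZ$ almost surely, and by independence
\[
\E\bigl[\xi_s(Y_s-\beta)\bigr]\ \ge\ \E\bigl[\xi_s(Z-\beta)\bigr]=\E[\xi_s]\,\E[Z-\beta]=0 .
\]

\subsection{The case $b^*=\pm\infty$}

If $b^*=+\infty$, then $\xi_s=-l^\pi_s\le0$, and $Y_s\le\beta$ by Lemma \ref{lem:b}. If $b^*=-\infty$, then $\xi_s=\alpha-l^\pi_s\ge0$, and $Y_s\ge\beta$ by the same lemma. So \eqref{eq:sign} holds in both cases, and Theorem \ref{thm:key} is proved. \qed

\appendix
\section{Proof of Lemma \ref{lem:exist}}\label{sec:appendix}

Existence is known for spectrally negative processes \cite{KL}, and for processes that have bounded variation or whose jumps of one sign have finite intensity \cite[Section 2.2]{Noba}. The latter reference also discusses the case $\sigma>0$. As in \cite{KL} and \cite{XZZ}, we pass to the limit in approximate equations and then examine the time spent at the threshold. No moment condition is used.

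Uniqueness is Lemma \ref{lem:comp} with $x=y$. For existence we may take $b=0$, by translation.

\medskip
\noindent\emph{Step 1: approximation.}
The functions $h_n(z):=\alpha\min(1,nz^+)$ are Lipschitz, and non-decreasing in both $z$ and $n$. Picard iteration, path by path, gives adapted processes $U^n=x+X-L^n$ with $L^n_t=\int_0^th_n(U^n_s)\diff s$. The difference $D:=U^{n+1}-U^n$ is Lipschitz and starts at $0$, and
\[
D'=h_n(U^n)-h_{n+1}(U^{n+1})\le0\quad\text{a.e.\ on }\{D>0\}.
\]
Hence $D\le0$. So $L^n$ increases to an adapted process $L$ whose paths are non-decreasing and $\alpha$-Lipschitz, and $U^n$ decreases to $U:=x+X-L$.

Now $h_n(U^n_r)$ tends to $\alpha$ if $U_r>0$, and to $0$ if $U_r<0$. Therefore
\[
\alpha\int_s^t1_{\{U_r>0\}}\diff r\le L_t-L_s\le\alpha\int_s^t1_{\{U_r\ge0\}}\diff r,\qquad s<t .
\]
It follows that $L'=h^0(U)$ a.e.\ outside the set $\cZ:=\{t:U_t=0\}$. To conclude that $U$ solves \eqref{eq:sde}, it remains to show that, almost surely, $L'=c$ a.e.\ on $\cZ$. This is automatic when $\cZ$ has Lebesgue measure zero.

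\medskip
\noindent\emph{Step 2: bounded variation.}
A pure jump function of bounded variation has derivative zero a.e., so $U'=\delta-L'$ a.e. At a non-isolated point of $\cZ$, the derivative $U'$ is zero if it exists. Since $\cZ$ has only countably many isolated points, $L'=\delta$ a.e.\ on $\cZ$. If $\delta\in[0,\alpha]$, then $c=\delta$ and we are done. Otherwise $\cZ$ is a null set, because $0\le L'\le\alpha$.

\medskip
\noindent\emph{Step 3: unbounded variation.}
We show that $\cZ$ is a null set. It differs from $\{t>0:U_{t-}=0\}$ by a countable set. In the usual augmentation of $(\cF_t)$, the process $U$ is a semimartingale with $\Delta U=\Delta X$ and $[U,U]^c_t=\sigma^2t$. Every real semimartingale $U$ satisfies, almost surely for all $t$,
\begin{equation}\label{eq:semi}
\int_0^t1_{\{U_{s-}=0\}}\diff[U,U]^c_s=0
\qquad\text{and}\qquad
\sum_{0<s\le t}1_{\{U_{s-}\le0\}}U_s^+<\infty .
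\end{equation}
The first statement is the occupation time formula \cite[Chapter IV, Corollary 1 to Theorem 70]{Protter} for the function $1_{\{0\}}$. The second is part of Tanaka's formula \cite[Chapter IV, Theorem 68]{Protter}.

If $\sigma>0$, the first statement shows that $\cZ$ is null. If $\sigma=0$, then $\int(1\wedge|z|)\,\Pi(\mathrm{d}z)=\infty$. The second statement, applied to $U$ and to $-U$, shows that
\[
A_t:=\sum_{0<s\le t}1_{\{U_{s-}=0\}}\,(1\wedge|\Delta X_s|)
\]
is finite for all $t$. Hence the stopping times $\tau_n:=n\wedge\inf\{t:A_t\ge n\}$ tend to infinity, and $A_{\tau_n}\le n+1$. The compensation formula for the jumps of $X$ gives
\[
\E\left[\int_0^{\tau_n}\!\!\int_{\R\setminus\{0\}}1_{\{U_{s-}=0\}}\,(1\wedge|z|)\,\Pi(\mathrm{d}z)\diff s\right]=\E[A_{\tau_n}]\le n+1 .
\]
The inner integral is infinite whenever $U_{s-}=0$. So $\cZ\cap[0,\tau_n]$ is almost surely null for every $n$, which completes the proof. \qed

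\begin{thebibliography}{99}

\bibitem{BR}
P.~Bank and F.~Riedel.
Optimal consumption choice with intertemporal substitution.
\emph{Ann. Appl. Probab.} 11 (2001), 750--788.

\bibitem{BSW}
V.~E. Bene\v{s}, L.~A. Shepp and H.~S. Witsenhausen.
Some solvable stochastic control problems.
\emph{Stochastics} 4 (1980), 39--83.

\bibitem{Bismut}
J.-M. Bismut.
An introductory approach to duality in optimal stochastic control.
\emph{SIAM Rev.} 20 (1978), 62--78.

\bibitem{CK}
A.~Cadenillas and I.~Karatzas.
The stochastic maximum principle for linear, convex optimal control with random coefficients.
\emph{SIAM J. Control Optim.} 33 (1995), 590--624.

\bibitem{FS}
G.~Ferrari and P.~Salminen.
Irreversible investment under L\'evy uncertainty: an equation for the optimal boundary.
\emph{Adv. in Appl. Probab.} 48 (2016), 298--314.

\bibitem{FOS}
N.~C. Framstad, B.~{\O}ksendal and A.~Sulem.
Sufficient stochastic maximum principle for the optimal control of jump diffusions and applications to finance.
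\emph{J. Optim. Theory Appl.} 121 (2004), 77--98.

\bibitem{HPY}
D.~Hern\'andez-Hern\'andez, J.~L. P\'erez and K.~Yamazaki.
Optimality of refraction strategies for spectrally negative L\'evy processes.
\emph{SIAM J. Control Optim.} 54 (2016), 1126--1156.

\bibitem{IW}
N.~Ikeda and S.~Watanabe.
A comparison theorem for solutions of stochastic differential equations and its applications.
\emph{Osaka J. Math.} 14 (1977), 619--633.

\bibitem{KL}
A.~E. Kyprianou and R.~L. Loeffen.
Refracted L\'evy processes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 24--44.

\bibitem{KLP}
A.~E. Kyprianou, R.~Loeffen and J.~L. P\'erez.
Optimal control with absolutely continuous strategies for spectrally negative L\'evy processes.
\emph{J. Appl. Probab.} 49 (2012), 150--166.

\bibitem{MMO}
E.~Mordecki, N.~Muler and F.~Oli\'u.
Singular control with state-dependent costs for L\'evy processes.
arXiv:2605.15993, 2026.

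\bibitem{Noba}
K.~Noba.
On the optimality of the refraction--reflection strategies for L\'evy processes.
\emph{Stochastic Process. Appl.} 160 (2023), 174--217.

\bibitem{NPY}
K.~Noba, J.~L. P\'erez and K.~Yamazaki.
Refraction strategies in stochastic control: optimality for a general L\'evy process model.
arXiv:2308.08183, 2023.

\bibitem{NY23}
K.~Noba and K.~Yamazaki.
On singular control for L\'evy processes.
\emph{Math. Oper. Res.} 48 (2023), 1213--1234.

\bibitem{NY25}
K.~Noba and K.~Yamazaki.
On stochastic control under Poissonian intervention: optimality of a barrier strategy in a general L\'evy model.
\emph{J. Appl. Probab.} 62 (2025), 628--651.

\bibitem{Protter}
P.~E. Protter.
\emph{Stochastic Integration and Differential Equations}, 2nd ed.
Springer, Berlin, 2004.

\bibitem{RS}
F.~Riedel and X.~Su.
On irreversible investment.
\emph{Finance Stoch.} 15 (2011), 607--633.

\bibitem{Sato}
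K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, Cambridge, 1999.

\bibitem{XZZ}
J.~Xiong, J.~Zheng and X.~Zhou.
Unique strong solutions of L\'evy processes driven stochastic differential equations with discontinuous coefficients.
arXiv:1612.05875, 2016.

\end{thebibliography}

\end{document}
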